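\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\disp}{\mathrm{disp}}
\newcommand{\kd}{k\mbox{\rm -disp}}

\title{A short proof of the Litvak--Livshyts bound\\ on the minimal dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Litvak and Livshyts on the dispersion of
random points in $[0,1]^d$. Instead of constructing a finite family of test boxes,
we integrate a power of the volume over all empty boxes. The theorem then follows
from a one-dimensional integral and Markov's inequality, with $3$ in place of the
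constant $12e$. The argument also applies to the torus and to $k$-dispersion.
\end{abstract}

\section{Introduction}

The dispersion of a finite set in the unit cube measures how large an axis-parallel
box can be if it avoids the set. Optimizing over sets of $n$ points leads to the
minimal dispersion, which was studied by Rote and Tichy \cite{RT} following Hlawka
\cite{Hl}. Accounts of the subject can be found in \cite{LL, AL, W}. Litvak and
Livshyts \cite{LL} determined, up to a double logarithm, how many independent uniform
points are needed to reach a given dispersion in a given dimension. The purpose of
this note is to prove their upper bound by a direct computation of one moment of the
dispersion. The whole proof consists of Lemma~\ref{ident}, Proposition~\ref{tail},
and the choice of one parameter. It uses no earlier result on dispersion, nets, or
coverings.

\subsection{Notation}

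We write $|\cdot|$ for volume and also for the cardinality of a finite set. A box is
a member of the family
$$
  \Rc_d:=\Big\{\prod_{i=1}^d [x_i,y_i) \ \Big|\ 0\le x_i<y_i\le 1\Big\}.
$$
Given a finite set $P\subset [0,1]^d$, a box is called empty if it is disjoint from
$P$. The dispersion of $P$ is
$$
  \disp(P):=\sup\{|B| \mid B\in\Rc_d,\ B\cap P=\emptyset\},
$$
and the minimal dispersion and its inverse are
$$
  \disp^*(n,d):=\inf_{|P|=n}\disp(P),\qquad
  N(\eps,d):=\min\{n \mid \disp^*(n,d)\le\eps\}.
$$
Throughout, $P_n$ is a set of $n$ independent points uniformly distributed in
$[0,1]^d$. These points are almost surely distinct, so $\Prob(\disp(P_n)>\eps)<1$
implies $N(\eps,d)\le n$. We abbreviate
$$
  A=A(\eps,d):=4d\ln\ln(8/\eps)+\ln(1/\eps).
$$
Note that $A>4$ for $\eps\le 1/2$. The letter $C$ stands for absolute positive
constants.

\subsection{Known results}

Rudolf \cite{Rud} showed that $Cd\,\eps^{-1}\ln(e/\eps)$ random points suffice for
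dispersion at most $\eps$. This also follows from the VC-dimension bounds of
\cite{BEHW}. Litvak \cite{AEL} lowered the number to
$C\eps^{-1}(d\ln\ln(e/\eps)+\ln d\,\ln(e/\eps))$. The main theorem of Litvak and
Livshyts \cite[Theorem~1.1]{LL} states that for $d\ge 2$ and $\eps\in(0,1/2]$,
\begin{equation}\label{ll}
  N(\eps,d)\le 12e\,\frac{4d\ln\ln(8/\eps)+\ln(1/\eps)}{\eps}=\frac{12eA}{\eps},
\end{equation}
and that independent uniform points achieve this with high probability. For such
points little more is possible. By a result of Hinrichs, Krieg, Kunsch, and Rudolf
\cite{HKKR}, if $\E\,\disp(P_n)\le\eps<1/(9e)$, then
\begin{equation}\label{lower}
  n\ge\max\Big\{\frac{1}{9\eps}\ln\frac{1}{9\eps},\ \frac{d}{2e\eps}\Big\}.
\end{equation}

The proof of (\ref{ll}) in \cite{LL} has four steps. A logarithmic change of
variables turns the approximation of anchored boxes into the problem of covering a
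simplex by its negative homothets. The covering number is bounded by the
Rogers--Zong inequality. Each resulting box is then shrunk and moved along its own
grid, and the translates are counted. Finally, a union bound is taken over the family
of test boxes so obtained.

Better bounds on $N(\eps,d)$ are known for other point sets. Arman and Litvak
\cite{AL} proved $N(\eps,d)\le 16ed\,\eps^{-1}\ln\ln(8/\eps)$ by taking the test boxes
of \cite{LL} and adding a point to each one that a random set misses. Bukh and Chao
\cite{BC} proved $N(\eps,d)\le Cd^2\eps^{-1}\ln d$. Recently Wengiel \cite{W} improved
both bounds in order of magnitude and determined $N(\eps,d)$ up to a factor $C\ln d$.
In view of (\ref{lower}), none of these bounds holds for $P_n$ when $d$ is fixed and
$\eps\to0$, so they do not contain the probabilistic part of the Litvak--Livshyts
theorem. For that part we know of no earlier proof that avoids the test boxes of
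\cite{LL}.

\subsection{New results}

We prove the Litvak--Livshyts theorem, including its probabilistic part, in the
following form.

\begin{thm}\label{main}
Let $d\ge 2$ and $\eps\in(0,1/2]$. For every $n\ge1$,
\begin{equation}\label{maintail}
  \Prob\big(\disp(P_n)>\eps\big)\le \exp(A-n\eps/2).
\end{equation}
In particular,
$$
  N(\eps,d)\le 3\,\frac{4d\ln\ln(8/\eps)+\ln(1/\eps)}{\eps},
$$
and $\lfloor 3A/\eps\rfloor$ independent uniform points have dispersion at most $\eps$
with probability at least $1-e^{-A/3}$.
\end{thm}

\noindent
{\bf Remarks. 1.} For $n=\lfloor 12eA/\eps\rfloor$, the number of points in
(\ref{ll}), the right-hand side of (\ref{maintail}) is at most
$\exp(A-6eA+1/4)\le e^{-15A}$. The bound on the failure probability stated in
\cite{LL} is the reciprocal of the number of test boxes, which is at least $e^{-A}$.
Thus nothing is lost in the range of parameters, in the constant, or in the
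probability.

\smallskip

\noindent
{\bf 2.} The proof rests on the fact that all sub-boxes of an empty box are empty. We
give each box $R$ a weight proportional to $|R|^{p-2}$. The sub-boxes of a box $B$
then have total weight exactly $|B|^p$, whatever the shape and the position of $B$.
Hence shapes and positions never have to be counted.

\smallskip

\noindent
{\bf 3.} Replacing a union bound by an integral over the parameter space is a known
principle. It underlies, for instance, the PAC-Bayesian inequalities of learning
theory (see \cite{vE}). Computing the expected measure of a random set by Fubini's
theorem goes back at least to Robbins \cite{Rob}. Our use of an exponent $1+s$, with
$s$ inversely proportional to $\ln(1/\eps)$, parallels the use of the exponent
$1+\gamma$ in \cite{LL}. What appears to be new is the application of the weights
$|R|^{p-2}$ to dispersion.

\subsection{Dispersion on the torus}

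A periodic box is a product of $d$ open arcs $(x_i,x_i+t_i)$ of the circle
$\mathbb{R}/\mathbb{Z}$, where $0\le x_i<1$ and $0<t_i\le1$. Using periodic boxes in
the definitions above, we obtain $\wt\disp(P)$ and $\wt N(\eps,d)$. Theorem~1.3 of
\cite{LL} gives $\wt N(\eps,d)\le 24e\,\eps^{-1}(2d\ln(2d)+\ln(e/\eps))$, again for
random points (see \cite{AL} for an improvement with other point sets). We recover it
by changing the value of one integral.

\begin{thm}\label{torus}
Let $d\ge2$, $\eps\in(0,1/2]$, and $\wt A:=2d\ln(2d)+\ln(1/\eps)$. For every $n\ge1$,
$$
  \Prob\big(\wt\disp(P_n)>\eps\big)\le \exp(2\wt A-n\eps/2).
$$
In particular, $\wt N(\eps,d)\le 5\wt A/\eps$.
\end{thm}

\section{Preliminaries}

We identify a box $R=\prod_i[x_i,y_i)$ with its $2d$ endpoints and integrate over
$\Rc_d$ with respect to the Lebesgue measure $dR=\prod_i dx_i\,dy_i$. All integrands
below are nonnegative Borel functions, so Fubini's theorem applies. The function
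$\disp(P_n)$ is measurable, since the supremum defining it may be restricted to boxes
with rational endpoints.

\begin{lemma}\label{ident}
For every $B\in\Rc_d$ and every real $p>1$,
$$
  \int_{R\subset B}|R|^{p-2}\,dR=\frac{|B|^p}{(p(p-1))^d}.
$$
\end{lemma}

\begin{proof}
The integral is a product of $d$ factors, one for each side of $B$. Inside a side of
length $\ell$, the left endpoint of a subinterval of length $t$ ranges over an
interval of length $\ell-t$. Hence the corresponding factor is
\[
  \int_0^\ell(\ell-t)\,t^{p-2}\,dt=\frac{\ell^p}{p(p-1)}. \qedhere
\]
\end{proof}

\section{Weight of empty boxes}

We apply Lemma~\ref{ident} twice, first to an empty box and then, with a smaller
exponent, to the whole cube.

\begin{prop}\label{tail}
Let $d,n\ge1$, $\eps\in(0,1)$, and $m=n\eps$. For every $s>0$,
\begin{equation}\label{tailbound}
  \Prob\big(\disp(P_n)>\eps\big)\le
  \eps^{-1-s}\Big(1+\frac ms\Big)^{2d}e^{-m}.
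\end{equation}
\end{prop}

\begin{proof}
Set $q=1+s$ and $p=q+m$. If a box $B$ is empty, then so is every box $R\subset B$.
Applying Lemma~\ref{ident} and taking the supremum over all empty $B$, we get
\begin{equation}\label{weight}
  \disp(P_n)^p\le (p(p-1))^d\int_{\Rc_d}|R|^{p-2}\,
  \mathbf{1}_{\{R\cap P_n=\emptyset\}}\,dR.
\end{equation}
A fixed box $R$ is empty with probability $(1-|R|)^n\le e^{-n|R|}$. The function
$v\mapsto v^me^{-nv}$, $v>0$, is largest at $v=m/n=\eps$. Therefore
$$
  |R|^{p-2}\,\Prob(R\cap P_n=\emptyset)\le |R|^{q-2}\,|R|^me^{-n|R|}
  \le |R|^{q-2}\,\eps^me^{-m}.
$$
Take expectations in (\ref{weight}) and apply Lemma~\ref{ident} to $[0,1)^d$ with the
exponent $q$. This gives
$$
  \E\big[\disp(P_n)^p\big]\le\Big(\frac{p(p-1)}{q(q-1)}\Big)^d\eps^me^{-m}
  \le\Big(1+\frac ms\Big)^{2d}\eps^me^{-m},
$$
because $p/q\le(p-1)/(q-1)=1+m/s$. Since $m-p=-1-s$, Markov's inequality at the level
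$\eps^p$ yields (\ref{tailbound}).
\end{proof}

It remains to choose $s$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=\ln(1/\eps)$, $m=n\eps$, and $s=2d/L$, so that $\eps^{-s}=e^{2d}$. Since
$2L\ge1$,
$$
  1+\frac ms\le 2L\Big(1+\frac{m}{4d}\Big)\le 2L\,e^{m/(4d)}.
$$
Moreover, $2eL\le 8L\le(L+2)^2\le\ln^2(8/\eps)$. Thus Proposition~\ref{tail} gives
$$
  \Prob\big(\disp(P_n)>\eps\big)\le \eps^{-1}(2eL)^{2d}e^{-m/2}\le e^{A-m/2},
$$
which is (\ref{maintail}). If $n=\lfloor 3A/\eps\rfloor$, then $m\ge 3A-1/2$, and so
$A-m/2\le -A/2+1/4\le -A/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
We integrate over periodic boxes with respect to $dR=\prod_i dx_i\,dt_i$. For a
periodic box $B$, Lemma~\ref{ident} holds with the same proof. The integral of
$|R|^{q-2}$ over all periodic boxes equals $(q-1)^{-d}$ instead of $(q(q-1))^{-d}$.
Hence the proof of Proposition~\ref{tail} gives (\ref{tailbound}) for $\wt\disp(P_n)$
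with the additional factor $q^d=(1+s)^d$.

Take $s=1$. Using $1+m\le 4d\,e^{m/(4d)}$, and $32d^2\le(2d)^4$ for $d\ge2$, we obtain
$$
  \Prob\big(\wt\disp(P_n)>\eps\big)\le 2^d\eps^{-2}(1+m)^{2d}e^{-m}
  \le\eps^{-2}(32d^2)^d e^{-m/2}\le e^{2\wt A-m/2}.
$$
For $n=\lfloor 5\wt A/\eps\rfloor$ the last exponent is at most $-\wt A/2+1/4<0$.
\end{proof}

\section{$k$-dispersion}

For an integer $k\ge0$, the $k$-dispersion $\kd(P)$, introduced in \cite{HPUV}, is the
supremum of the volumes of boxes that contain at most $k$ points of $P$. Define
$N_k(\eps,d)$ in the same way as $N(\eps,d)$, with $\kd$ in place of $\disp$. For
$k\ge1$, Theorem~4.1 of \cite{LL} gives
$$
  N_k(\eps,d)\le 80e\,\frac{d\ln\ln(8/\eps)+k\ln(e/\eps)}{\eps}.
$$
Our argument replaces the product $k\ln(e/\eps)$ by the sum $k+\ln(1/\eps)$.

\begin{thm}
Let $d\ge2$, $k\ge0$, and $\eps\in(0,1/2]$. For every $n\ge1$,
$$
  \Prob\big(\kd(P_n)>\eps\big)\le 2^k\exp(A-n\eps/4).
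$$
In particular,
$$
  N_k(\eps,d)\le 5\,\frac{4d\ln\ln(8/\eps)+\ln(1/\eps)+k}{\eps}.
$$
\end{thm}

\begin{proof}
The property of containing at most $k$ points passes to sub-boxes. Hence
(\ref{weight}) holds for $\kd(P_n)$ with the indicator of the event
$\{|R\cap P_n|\le k\}$. By Markov's inequality,
$$
  \Prob(|R\cap P_n|\le k)\le 2^k\,\E\,2^{-|R\cap P_n|}
  =2^k\big(1-|R|/2\big)^n\le 2^ke^{-n|R|/2}.
$$
The proofs of (\ref{tailbound}) and (\ref{maintail}) used the distribution of $P_n$
only through the bound $e^{-n|R|}$, in which $n$ may be any positive real number.
They therefore apply with $n/2$ in place of $n$ and with the additional factor $2^k$.
This proves the first claim. For $n=\lfloor 5(A+k)/\eps\rfloor$ the resulting bound is
at most $\exp(-(A+k)/4+1/8)<1$, which proves the second.
\end{proof}

\end{document}
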